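\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\CPWL}{\mathrm{CPWL}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\supp}{supp}
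\DeclareMathOperator{\tr}{tr}
\let\epsilon\varepsilon

\title[Density of CPWL functions without meshes]{Density of CPWL Functions in Hessian--Schatten Energy: A Proof without Meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Aziznejad, Brena and Unser that continuous and piecewise linear (CPWL) functions are dense in energy, with respect to uniform convergence, among the functions with bounded Hessian--Schatten total variation on the square. The earlier proofs interpolate on a mesh adapted to the eigenvectors of the Hessian. We take instead a maximum of concave functions. The energy of a CPWL function is determined, up to a boundary term, by its concave creases, and taking a maximum creates no such crease. The same argument works on every bounded convex domain in every dimension, with convergence in $L^1$, and so it also gives the extension to cubes due to Ambrosio, Brena and Conti.
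\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many reconstruction tasks in imaging and learning ask for a function on a domain $\Omega\subseteq\RR^n$ of which only finitely many linear measurements are known. A common approach is to minimize the sum of a data term and a convex regularizer. Representer theorems \cite{BCD19,BC20} then describe solutions through the extreme points of the unit ball of the regularizer. The Hessian--Schatten total variation (HTV) of \cite{ACU23} is a second-order regularizer, which for smooth $f$ reads
\[
|\DIFF_1^2f|(\Omega)=\int_\Omega|\nabla^2f|_1\dd\LL^n,
\]
where $|\cdot|_1$ is the sum of the singular values. It is finite on Demengel's space of functions with bounded Hessian \cite{Dem84}, and in particular on continuous and piecewise linear (CPWL) functions when $\Omega$ is bounded.

The main theorem of Ambrosio, Aziznejad, Brena and Unser \cite[Theorem 21]{AABU24} says that every function with finite HTV on $(0,1)^2$ is a uniform limit of CPWL functions whose energies converge to its own. Their description of the extreme points of the HTV ball rests on this result. Its proof interpolates on small square grids, rotated so as to follow the eigenvectors of the Hessian. The difficulty is to join grids with different orientations, and this is done with rational rotations and self-similar transition layers. Ambrosio, Brena and Conti \cite{ABC23} obtained the result on $(0,1)^n$, with $L^1$ convergence, by joining the grids through non-degenerate Delaunay triangulations. Grids aligned with the Hessian had been used earlier by Fu and Scott \cite{FS13} for another functional in the plane. Babadjian and Iurlano \cite{BI23} proved first-order analogues in $\mathrm{BV}$ and $\mathrm{BD}$, where the approximants are allowed to jump.

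The purpose of this paper is to show that no adapted mesh is needed. Our proof consists of three observations.
\begin{enumerate}
\item The HTV of a CPWL function $g$ is the total variation of the scalar measure $\Delta g$. In the identity $|\Delta g|=\Delta g+2(\Delta g)^-$ the first term is linear and passes to the limit. Only the concave creases, which carry $(\Delta g)^-$, have to be estimated.
\item A maximum of CPWL functions has no concave creases besides those inherited from the functions that attain it. Hence local approximations can be glued by taking their maximum, and the seams need no estimate.
\item At each point, a smooth function $f$ is touched from below by a concave function whose Hessian at that point is $-(\nabla^2f)^-$. A concave function, in turn, is the infimum of its tangent planes, and its Laplacian has a sign, so that no mass is lost by cancellation in the limit.
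\end{enumerate}
Transition layers, bounds on angles and interpolation estimates thus disappear from the proof, and the dimension plays no role in the construction.

Several ingredients are classical. The formula for the HTV of a CPWL function is in \cite{ACU23,AABU24}, and the link between the Schatten $1$-norm and the Laplacian is used in \cite{ABC23} to study the extremality of cones. The second observation is a polyhedral form of Kato's inequality \cite{Kat72}. Writing a semiconvex function as a supremum of smooth functions is standard \cite{CS04}, finite envelopes are used for approximation in \cite{Bun14,KV26}, and max--min formulas for CPWL functions are studied in \cite{Ovc02}. What is new, to our knowledge, is that the right choice of concave functions makes such an envelope optimal for the HTV.

Section~\ref{sec:prelim} lists the textbook facts that we use. Section~\ref{sec:HTV} reduces the problem to smooth functions, with no extension operator. Section~\ref{sec:CPWL} contains the statement (Theorem~\ref{thm:main}) and its proof. No result of \cite{AABU24} or \cite{ABC23} is assumed.

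\section{Preliminaries}\label{sec:prelim}

We write $\LL^n$ for the Lebesgue measure, $\HH^{n-1}$ for the Hausdorff measure, and $\mu^-$ for the negative part of a signed measure $\mu$.

\subsection{Schatten norms}
For $M\in\RR^{n\times n}$, let $|M|_1$ be the sum of the singular values and $|M|_\infty$ the largest of them. These two norms are dual for the scalar product $M\cdot F\defeq\tr(M^tF)$. If $M$ is symmetric, the spectral theorem gives $M=M^+-M^-$ with $M^\pm$ positive semidefinite and $M^+M^-=0$, and then
\begin{equation}\label{eq:trace}
|M|_1=\tr M+2\tr M^-.
\end{equation}

\subsection{Sobolev functions and measures}
If $\Omega\subseteq\RR^n$ is bounded, open and convex, then $W^{1,1}(\Omega)$ embeds compactly in $L^1(\Omega)$ (Rellich's theorem), and $\|v-v_\Omega\|_{L^1(\Omega)}\le C(\Omega)\|\nabla v\|_{L^1(\Omega)}$ for $v\in W^{1,1}(\Omega)$, where $v_\Omega$ is the mean of $v$ (Poincar\'e's inequality). See \cite[Theorem 6.3]{AF03} and \cite[Section 7.8]{GT01}.

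If $\mu_k$ and $\mu$ are nonnegative Radon measures on $\RR^n$ and $\mu_k\to\mu$ as distributions, then
\begin{equation}\label{eq:usc}
\limsup_{k\to\infty}\mu_k(K)\le\mu(K)\qquad\text{for every compact set }K.
\end{equation}
This follows by testing with smooth functions that decrease to the indicator of $K$.

\section{The Hessian--Schatten Total Variation}\label{sec:HTV}

\subsection{Definition and First Properties}
\begin{defn}[\cite{ACU23,AABU24}]\label{def:HTV}
For $U\subseteq\RR^n$ open and $f\in L^1_\loc(U)$, set
\[
|\DIFF_1^2f|(U)\defeq\sup\Big\{\int_Uf\sum_{i,j}\partial_i\partial_jF_{ij}\dd\LL^n:\ F\in C_c^\infty(U)^{n\times n},\ |F|_\infty\le1\text{ on }U\Big\}.
\]
\end{defn}
As a supremum of continuous linear functionals, the HTV is lower semicontinuous under $L^1_\loc(U)$ convergence. For smooth $f$ it equals $\int_U|\nabla^2f|_1\dd\LL^n$. To see this, integrate by parts twice; duality gives one inequality, and for the other one lets $F$ run through mollified cut-offs of the matrix field $\operatorname{sign}(\nabla^2f)$.

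\subsection{Smoothing up to the Boundary}
On a convex domain one can combine mollification with a dilation, as is customary for star-shaped sets. The continuity of functions with bounded Hessian in the plane goes back to \cite{Dem84}; Step 3 below proves the form that we need.

\begin{lem}\label{lem:smooth}
Let $\Omega\subseteq\RR^n$ be bounded, open and convex, and let $f\in L^1_\loc(\Omega)$ satisfy $|\DIFF_1^2f|(\Omega)<\infty$. Then $f\in L^1(\Omega)$, and for $t\in(0,1/2)$ there are open sets $U_t\supseteq\bar\Omega$ and functions $f_t\in C^\infty(U_t)$ such that
\begin{equation}\label{eq:smooth}
\int_{U_t}|\nabla^2f_t|_1\dd\LL^n\le(1-t)^{2-n}|\DIFF_1^2f|(\Omega)
\end{equation}
and $f_t\to f$ in $L^1(\Omega)$ as $t\to0$. The convergence holds in $L^\infty(\Omega)$ if $\Omega=(0,1)^2$ or if $f$ is uniformly continuous.
\end{lem}

\begin{proof}
Fix $\rho\in C_c^\infty(\Omega)$ with $\rho\ge0$ and $\int\rho\dd\LL^n=1$, and define
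\[
f_t(x)\defeq\int f\big((1-t)x+tz\big)\rho(z)\dd z\qquad\text{on}\qquad U_t\defeq\{x:(1-t)x+t\supp\rho\subseteq\Omega\}.
\]
The set $U_t$ is open, and it contains $\bar\Omega$ by convexity. Being a dilated mollification, $f_t$ is smooth. As $t\to0$, we have $f_t\to f$ in $L^1_\loc(\Omega)$, and uniformly on $\Omega$ if $f$ is uniformly continuous.

\step{1} For each $z\in\supp\rho$, a change of variables in Definition~\ref{def:HTV} shows that the HTV of $x\mapsto f((1-t)x+tz)$ on $U_t$ is at most $(1-t)^{2-n}|\DIFF_1^2f|(\Omega)$. Averaging over $z$ for each fixed test field $F$ gives \eqref{eq:smooth}.

\step{2} By \eqref{eq:smooth} and two applications of Poincar\'e's inequality, there are affine functions $a_t$ such that $f_t-a_t$ is bounded in $W^{2,1}(\Omega)$. The $f_t$ are bounded in $L^1$ of a fixed ball compactly contained in $\Omega$, so the coefficients of $a_t$ are bounded. Hence $f_t$ is bounded in $W^{2,1}(\Omega)$. By Rellich's theorem, $f\in W^{1,1}(\Omega)$ and $f_t\to f$ in $W^{1,1}(\Omega)$.

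\step{3} Let $\Omega=(0,1)^2$. The fundamental theorem of calculus on vertical segments gives
\[
|\partial_1f_t(x_1,x_2)|\le b_t(x_1)\defeq\int_0^1\big(|\partial_1f_t|+|\partial_2\partial_1f_t|\big)(x_1,s)\dd s,
\]
and $b_t$ is bounded in $L^1(0,1)$ by Step 2. Choose $t_j\to0$ with $\partial_1f_{t_j}\to\partial_1f$ a.e., and put $b\defeq\liminf_jb_{t_j}$. Then $|\partial_1f(x)|\le b(x_1)$ a.e., and $b\in L^1(0,1)$ by Fatou's lemma. It follows that, for all $t$,
\[
|\partial_1f_t(x)|\le(1-t)\int b\big((1-t)x_1+tz_1\big)\rho(z)\dd z.
\]
Thus the oscillation of $f_t$ on a horizontal segment of length $r$ is at most the supremum of $\int_Ib$ over intervals $I\subseteq(0,1)$ of length at most $r$. This bound is independent of $t$ and tends to $0$ with $r$. Vertical segments are treated in the same way. The $f_t$ are therefore equicontinuous on $\bar\Omega$. Since they converge in $L^1(\Omega)$, they converge uniformly.
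\end{proof}

\section{Density of CPWL Functions}\label{sec:CPWL}

\subsection{Definitions and Statement}
\begin{defn}
A continuous function $g$ on an open set $\Omega\subseteq\RR^n$ is in $\CPWL(\Omega)$ if $\RR^n$ is the union of a locally finite family of $n$-dimensional compact convex polytopes $P$, with disjoint interiors, such that $g$ is affine on each $P\cap\Omega$.
\end{defn}

\begin{thm}\label{thm:main}
Let $n\ge1$, let $\Omega\subseteq\RR^n$ be bounded, open and convex, and let $f\in L^1_\loc(\Omega)$ satisfy $|\DIFF_1^2f|(\Omega)<\infty$. Then there are $g_k\in\CPWL(\Omega)$ such that
\[
g_k\to f\quad\text{in }L^1(\Omega)\qquad\text{and}\qquad|\DIFF_1^2g_k|(\Omega)\to|\DIFF_1^2f|(\Omega).
\]
If $\Omega=(0,1)^2$, or if $f$ is uniformly continuous, then moreover $g_k\to f$ in $L^\infty(\Omega)$.
\end{thm}

The case $\Omega=(0,1)^2$ is \cite[Theorem 21]{AABU24}, and the case $\Omega=(0,1)^n$ is \cite[Theorem 2.4]{ABC23}. For $n\ge3$, uniform convergence cannot hold for all $f$, since $|x-x_0|^{-1/2}$ has finite HTV on $\Omega$.

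\subsection{Proof of Theorem \ref{thm:main}}
We call \emph{max--min function} a function on $\RR^n$ of the form
\begin{equation}\label{eq:maxmin}
h=\max_{1\le i\le m}h_i,\qquad\text{where each $h_i$ is the minimum of finitely many affine functions.}
\end{equation}
The $h_i$ are concave, so that $-\Delta h_i$ is a nonnegative measure. The next lemma contains the first two observations of the introduction.

\begin{lem}\label{lem:max}
Let $h$ be as in \eqref{eq:maxmin}. Then $h\in\CPWL(\RR^n)$, we have $|\DIFF_1^2h|(U)\le|\Delta h|(U)$ for every open set $U$, and
\begin{equation}\label{eq:kato}
(\Delta h)^-\le\sum_{i=1}^m(-\Delta h_i)\mres\{h=h_i\}.
\end{equation}
\end{lem}

\begin{proof}
Cut $\RR^n$ into unit cubes, and cut further along every hyperplane that is the coincidence set of two of the affine functions in \eqref{eq:maxmin}. Inside each of the resulting polytopes the order of these affine functions does not change. Hence $h,h_1,\dots,h_m$ are affine on each polytope, and $h\in\CPWL(\RR^n)$.

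Let $g$ be one of $h,h_1,\dots,h_m$, and let $\sigma$ be a facet of the decomposition, with unit normal $\nu_\sigma$. Since $g$ is continuous, the jump of $\nabla g$ across $\sigma$ is normal. It equals $J_\sigma(g)\nu_\sigma$, where
\begin{equation}\label{eq:jump}
J_\sigma(g)=\frac{g(x+s\nu_\sigma)+g(x-s\nu_\sigma)-2g(x)}{s}
\end{equation}
for any $x$ in the relative interior of $\sigma$ and small $s>0$. By the divergence theorem, the distributional Hessian and Laplacian of $g$ are
\[
\DIFF\nabla g=\sum_\sigma J_\sigma(g)\,\nu_\sigma\otimes\nu_\sigma\,\HH^{n-1}\mres\sigma,\qquad
\Delta g=\sum_\sigma J_\sigma(g)\,\HH^{n-1}\mres\sigma.
\]
As $|F\cdot(\nu_\sigma\otimes\nu_\sigma)|\le|F|_\infty$, we obtain $|\DIFF_1^2h|(U)\le|\Delta h|(U)$.

Now take $x$ in the relative interior of $\sigma$, and choose $i$ with $h(x)=h_i(x)$. Since $h\ge h_i$ everywhere, \eqref{eq:jump} gives $J_\sigma(h)\ge J_\sigma(h_i)$. By concavity, $J_\sigma(h_j)\le0$ for all $j$. Therefore
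\[
J_\sigma(h)^-\le-J_\sigma(h_i)\le\sum_{j:\,h_j(x)=h(x)}\big(-J_\sigma(h_j)\big).
\]
This is the inequality between the densities of the two sides of \eqref{eq:kato} at $x$.
\end{proof}

We can now approximate smooth functions.

\begin{prop}\label{prop:main}
Let $f,\varphi\in C_c^\infty(\RR^n)$ with $\varphi\ge0$, and let $\epsilon>0$. There is a max--min function $h$ such that $|h-f|\le\epsilon$ on $S\defeq\supp\varphi$ and
\[
\int\varphi\dd|\Delta h|\le\int\varphi\,|\nabla^2f|_1\dd\LL^n+\epsilon.
\]
\end{prop}

\begin{proof}
Set $N\defeq(\nabla^2f)^-$ and $w\defeq\tr N$. By \eqref{eq:trace},
\begin{equation}\label{eq:w}
|\nabla^2f|_1=\Delta f+2w,
\end{equation}
and in particular $w$ is Lipschitz.

\step{1} We touch $f$ from below by concave functions. Choose $L\ge1$ such that the remainder in the second-order Taylor expansion of $f$ at $y$ is bounded by $(L-1)|x-y|^3$, for all $x,y\in\RR^n$. Define
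\[
p_y(x)\defeq f(y)+\nabla f(y)\cdot(x-y)-\tfrac12(x-y)^tN(y)(x-y)-L|x-y|^3.
\]
This function is concave and of class $C^2$, and $p_y(y)=f(y)$. Since $\nabla^2f(y)+N(y)$ is positive semidefinite, Taylor's formula gives
\begin{equation}\label{eq:below}
f(x)-p_y(x)\ge|x-y|^3.
\end{equation}
Moreover, for a constant $C$ depending only on $f$ and $n$,
\begin{equation}\label{eq:lap}
-\Delta p_y(x)=w(y)+3(n+1)L|x-y|\le w(x)+C|x-y|.
\end{equation}

\step{2} We keep finitely many of them. Fix $\delta>0$. The open sets $\{p_y>f-\delta^3\}$, $y\in S$, cover the compact set $S$. Hence there are $y_1,\dots,y_m$ and $c>0$ with $\max_ip_{y_i}>f-\delta^3+c$ on $S$. Put $q_i\defeq p_{y_i}-c_i$, where the constants $c_i\in(0,c)$ are chosen one after the other so that $\LL^n(\{q_i=q_j\})=0$ for $j<i$. This is possible because $p_{y_i}-q_j$ has at most countably many level sets of positive measure. Let
\[
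u\defeq\max_iq_i,\qquad A_i\defeq S\cap\{u=q_i\}.
\]
Then $f-\delta^3<u\le f$ on $S$, and the sets $A_i$ partition $S$ up to null sets. For $x\in A_i$, \eqref{eq:below} yields $|x-y_i|^3\le f(x)-u(x)<\delta^3$. By \eqref{eq:lap}, it follows that
\begin{equation}\label{eq:active}
-\Delta q_i\le w+C\delta\qquad\text{on }A_i.
\end{equation}

\step{3} We replace each $q_i$ by tangent planes. Take a dense sequence $\{z_l\}_l$ in $\RR^n$ and set
\[
h_i^k(x)\defeq\min_{l\le k}\big(q_i(z_l)+\nabla q_i(z_l)\cdot(x-z_l)\big),\qquad h^k\defeq\max_ih_i^k.
\]
Since $q_i$ is concave and $C^1$, the functions $h_i^k$ decrease to $q_i$ as $k\to\infty$, locally uniformly by Dini's theorem. Thus $h^k\to u$ locally uniformly, and the nonnegative measures $\varphi(-\Delta h_i^k)$ converge to $\varphi(-\Delta q_i)\LL^n$ as distributions.

For $\eta>0$, the compact set $A_i^\eta\defeq S\cap\{q_i\ge u-\eta\}$ contains $S\cap\{h^k=h_i^k\}$ when $k$ is large. Hence, by \eqref{eq:kato} and \eqref{eq:usc},
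\[
\limsup_{k\to\infty}\int\varphi\dd(\Delta h^k)^-\le\sum_i\limsup_{k\to\infty}\int_{A_i^\eta}\varphi\dd(-\Delta h_i^k)\le\sum_i\int_{A_i^\eta}\varphi\,(-\Delta q_i)\dd\LL^n.
\]
As $\eta\to0$, the sets $A_i^\eta$ decrease to $A_i$, and \eqref{eq:active} gives
\begin{equation}\label{eq:neg}
\limsup_{k\to\infty}\int\varphi\dd(\Delta h^k)^-\le\int\varphi\,(w+C\delta)\dd\LL^n.
\end{equation}

\step{4} We add the linear term. From $|\Delta h^k|=\Delta h^k+2(\Delta h^k)^-$ and \eqref{eq:neg},
\begin{align*}
\limsup_{k\to\infty}\int\varphi\dd|\Delta h^k|
&\le\int u\,\Delta\varphi\dd\LL^n+2\int\varphi\,(w+C\delta)\dd\LL^n\\
&\le\int\varphi\,(\Delta f+2w)\dd\LL^n+\delta^3\|\Delta\varphi\|_{L^1}+2C\delta\|\varphi\|_{L^1},
\end{align*}
where we used $|u-f|<\delta^3$ on $S$ and integrated by parts. In view of \eqref{eq:w}, the function $h\defeq h^k$ has both required properties if we take first $\delta$ small and then $k$ large.
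\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_t$ and $U_t$ be given by Lemma~\ref{lem:smooth}. For each $t$, choose $\varphi_t\in C_c^\infty(U_t)$ with $0\le\varphi_t\le1$ and $\varphi_t=1$ on $\Omega$. Apply Proposition~\ref{prop:main}, with $\varphi=\varphi_t$ and $\epsilon=t$, to a function in $C_c^\infty(\RR^n)$ that agrees with $f_t$ near $\supp\varphi_t$. We obtain a max--min function $g_t$ with $|g_t-f_t|\le t$ on $\Omega$. By Lemma~\ref{lem:max} and \eqref{eq:smooth}, $g_t$ is CPWL and
\[
|\DIFF_1^2g_t|(\Omega)\le\int\varphi_t\dd|\Delta g_t|\le(1-t)^{2-n}|\DIFF_1^2f|(\Omega)+t.
\]
As $t\to0$, we have $g_t\to f$ in $L^1(\Omega)$, and in $L^\infty(\Omega)$ whenever the same is true of $f_t$. The last display gives $\limsup_{t\to0}|\DIFF_1^2g_t|(\Omega)\le|\DIFF_1^2f|(\Omega)$, and lower semicontinuity gives the reverse inequality for the $\liminf$. Any sequence $t_k\to0$ now provides the required functions.
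\end{proof}

\begin{rem}
The constructions in \cite{AABU24,ABC23} carry some information that is not part of the density statement: their approximants interpolate a smoothed version of $f$ on a triangulation whose elements do not degenerate under refinement. Ours are given by a max--min formula, and we claim nothing about the shape of their pieces.\fr
\end{rem}

\end{document}
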